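\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\HC}{\textsc{$H$-free Contraction}}
\newcommand{\cS}{\mathcal{S}}

\title{Contracting edges to avoid a connected induced subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The problem \HC{} asks whether a given graph can be made free of induced copies of $H$ by contracting at most $\ell$ edges. We determine its parameterized complexity for every connected graph $H$. The problem is fixed-parameter tractable when $H$ is a clique, $P_3$, $P_4$ or the paw, and it is W[2]-hard in all other cases. This proves a conjecture of Cai and Guo in a stronger form, and answers their question about the claw.
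\end{abstract}

\section{Introduction}\label{sec:intro}
Call a graph $G$ \emph{$H$-free} when none of its induced subgraphs is isomorphic to $H$. We are interested in the following question about reaching this property:
\begin{center}
When a few edge contractions make $G$ $H$-free, how hard is it to find them?
\end{center}
For a fixed graph $H$, an instance of \HC{} consists of a graph $G$ and a \emph{budget} $\ell$. The task is to decide whether contracting at most $\ell$ edges of $G$ can produce an $H$-free graph. The problem is \emph{fixed-parameter tractable} if it can be solved in time $f(\ell)|V(G)|^{O(1)}$ for a computable function $f$. The standard evidence against such an algorithm is W[2]-hardness.

If we delete vertices, or add and delete edges, then the corresponding problem is fixed-parameter tractable for every $H$~\cite{Cai96}, because a copy of $H$ can only be destroyed from within. A contraction can also destroy a copy from the outside, by giving one of its vertices new neighbours. Cai and Guo~\cite{CaiGuo} showed that this often makes the problem intractable, and they proposed the following.

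\begin{conjecture}[Cai and Guo]\label{conj}
If $H$ is a connected graph on at least six vertices and is not a clique, then \HC{} is W[2]-hard.
\end{conjecture}

They also asked what happens for the claw $K_{1,3}$. We prove Conjecture~\ref{conj}, and we resolve all smaller connected graphs as well. The \emph{paw} is a triangle with a pendant edge.

\begin{theorem}\label{thm:main}
Let $H$ be a connected graph. If $H$ is a clique, $P_3$, $P_4$ or the paw, then \HC{} is fixed-parameter tractable. Otherwise, it is W[2]-hard.
\end{theorem}

In particular, the theorem completes the classification for trees.

\begin{corollary}
Let $H$ be a tree other than a path on at most four vertices. Then \HC{} is W[2]-hard. This includes the case where $H$ is the claw.
\end{corollary}

\paragraph{Earlier work}
Cai and Guo~\cite{CaiGuo} showed that \HC{} is fixed-parameter tractable for cliques and for $P_3$. They proved W[2]-hardness for $3$-connected graphs other than cliques, for cycles of length at least four, and for paths on an odd number $t\ge5$ of vertices. Further cases appear in Guo's thesis~\cite{Guo}. Independently, Lokshtanov, Misra and Saurabh~\cite{LMS} classified all paths and cycles, and in particular showed that $P_4$ is tractable. Chakraborty and Sandeep~\cite{CS} proved that the problem is NP-complete unless $H$ is $K_1$ or $K_2$. They also proved W[2]-hardness for all but seven trees, which left three trees undecided. Classifications in terms of $H$ have been pursued for other operations too, including adding and deleting edges~\cite{ASS,CaiCai,MS} and subdividing edges~\cite{PS}.

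\paragraph{Fixing operations}
Our approach comes from the work of Bonamy, Groenland, Johnston, Morrison and Scott~\cite{BGJMS} on infinite induced-saturated graphs. They \emph{fix} a pair of vertices by gluing on a gadget, so that changing the pair creates a copy of $H$. Three devices make this work. They choose the glued pair to be a \emph{gatekeeper}, meaning that the gluing creates no copy of $H$. They exclude a well-chosen \emph{core} of $H$ in place of $H$ itself. Finally, they blow up vertices so that some representatives survive any permitted change. We adapt each of these devices to contractions. The starting point of our reductions, which is to merge one vertex with a hitting set, is taken from~\cite{CaiGuo,LMS}. Gadgets that forbid changes are also a standard tool for edge modification problems, where they are called enforcers~\cite{CaiCai}.

\paragraph{Paper overview}
Section~\ref{sec:ideas} explains the method on three small examples, and Section~\ref{sec:notation} sets it up formally. Sections~\ref{sec:nodom} and~\ref{sec:dom} find gatekeepers for most graphs $H$. Section~\ref{sec:remaining} treats the families that are left and assembles the proof of Theorem~\ref{thm:main}. Some questions are collected in Section~\ref{sec:open}.

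\section{Some proof ideas}\label{sec:ideas}
This section is informal, and the later proofs can be read without it. All our reductions start from \textsc{Hitting Set}, where we must choose $k$ elements of a universe $U$ so as to meet every set in a family $\cS$. The graph that we build has a root $p$, and choosing an element corresponds to merging it with $p$.

\subsection{$C_4$ and gatekeepers}
Make $U\cup\{p\}$ a clique. For each $S\in\cS$, glue many copies of $C_4$ onto $p$, and join the vertex opposite to $p$ in each copy to the elements of $S$. There are too many copies to destroy one at a time. The only affordable way to destroy them is to merge $p$ with an element of $S$, which adds a chord to all of them. This is a fixing operation run backwards: the pair now has to change.

The difficulty is to show that no copy of $H$ remains once $p$ has been merged with a hitting set. The incidences between $U$ and $\cS$ form an arbitrary bipartite graph, so we must glue in such a way that no copy of $H$ can use them. For $C_4$ this holds because the final graph is chordal. In general we can make $U$ a clique or an independent set, and very few graphs without a dominating vertex defeat both choices.

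\subsection{The diamond and cores}
Now let $H$ be the diamond $K_4-e$. In the construction above, the whole incidence graph ends up in the neighbourhood of $p$, and this creates diamonds. We therefore replace every element by a long path starting at $p$. The incidence edges then lie in no triangle, so they are invisible to any part of $H$ whose edges lie in triangles. Such a part plays the role of the core.

\subsection{The claw and blow-ups}
For the claw, the gadgets cannot be kept apart. The final neighbourhood of $p$ has no three independent vertices, so we put the vertices representing the sets into one clique. This opens a shortcut, since merging $p$ with any vertex of that clique would serve all the sets at once.

We close the shortcut with a fixing operation in the forward direction. We arrange that taking it gives $p$ three independent neighbours. These neighbours are blown up into large cliques, so no later contraction can remove the resulting claw.

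\subsection{Outline of the proof}
\begin{itemize}
\item We find a gatekeeper for every connected graph without a dominating vertex, apart from the double stars (Section~\ref{sec:nodom}).
\item We find a gatekeeper for every graph with a dominating vertex, apart from cliques and certain windmills (Section~\ref{sec:dom}).
\item We give three direct constructions for windmills and double stars, and then treat the tractable cases (Section~\ref{sec:remaining}).
\end{itemize}

\section{Notation and definitions}\label{sec:notation}
All graphs are finite and simple, and a \emph{copy} of $H$ is an induced copy. Two disjoint vertex sets are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none are. A vertex is \emph{dominating} if it is adjacent to all other vertices. A \emph{module} is a set $M$ of vertices such that every vertex outside $M$ is complete or anticomplete to $M$. To \emph{blow up} a vertex is to replace it by a clique or an independent set whose vertices inherit its neighbours.

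A \emph{double star} is a tree with exactly two vertices that are not leaves, called its \emph{centres}. A \emph{windmill} is a graph with a dominating vertex $c$ such that the removal of $c$ leaves a disjoint union of at least two cliques, called its \emph{blades}.

\paragraph{Bags}
Let $F$ be a set of edges of $G$. The \emph{bags} of $F$ are the vertex sets of the components of $(V(G),F)$. They are the vertices of the contracted graph $G/F$, and two bags are adjacent when $G$ has an edge between them. A vertex is \emph{touched} if it is incident with an edge of $F$. Each of our graphs has a \emph{root} $p$, and $P$ always denotes the bag containing $p$. The following facts are immediate.

\begin{observation}\label{obs:bags}
Suppose that $|F|\le\ell$. Then at most $2\ell$ vertices are touched, and $\sum_B(|B|-1)\le\ell$, where the sum is over all bags. Any set of untouched vertices induces the same graph in $G/F$ as in $G$. An untouched vertex other than $p$ is adjacent to $P$ in $G/F$ exactly when it has a neighbour in $P$.
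\end{observation}

\paragraph{Hitting sets}
An instance $(U,\cS,k)$ of \textsc{Hitting Set} asks for a set $Z\subseteq U$ of size at most $k$ that meets every member of $\cS$. This problem is W[2]-complete with parameter $k$~\cite{DF}. We assume that $k\ge1$, and that $\cS$ and its members are non-empty. Every construction below takes polynomial time and has a budget that depends only on $k$. To prove hardness it therefore suffices to show that the two instances have the same answer.

\paragraph{Frames}
A \emph{frame} is a graph with a root $p$ that represents the universe, together with a budget. We use three of them.
\begin{itemize}
\item The \emph{clique frame} and the \emph{independent frame} have vertex set $\{p\}\cup U$, with $p$ complete to $U$. The set $U$ is a clique in the first and an independent set in the second. The budget is $\ell=k$. There is one \emph{layer}, and we write $x^1=x$ for $x\in U$.
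\item The \emph{long frame} consists of paths $p\,x^0x^1\cdots x^{k+1}$, one for each $x\in U$, which are disjoint apart from $p$. The budget is $\ell=k(k+2)$. The \emph{layers} are $j=1,\dots,k+1$.
\end{itemize}
Let $G$ contain a frame, and let $Z$ be a hitting set of size at most $k$. We write $G^*$ for the graph obtained by merging $p$ with all frame vertices that represent elements of $Z$. This takes at most $\ell$ contractions. The merged vertex is again called $p$.

\begin{observation}\label{obs:layers}
Let $G$ contain a frame, and let $|F|\le\ell$. Suppose that for every $S\in\cS$ and every layer $j$, the bag $P$ contains $x^j$ for some $x\in S$. Then there is a hitting set of size at most $k$.
\end{observation}

Indeed, $\{x:x^j\in P\}$ is a hitting set for every layer $j$. The sizes of these sets add up to at most $\ell$, which is less than $k+1$ times the number of layers.

\paragraph{Gluing}
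Let $u\in V(H)$, and let $T\subseteq V(H)\setminus\{u\}$ contain a non-neighbour of $u$. We \emph{glue} $(u,T)$ onto a frame as follows. For every $S\in\cS$ and every layer $j$, add $2\ell+1$ new copies of $H-u$, called \emph{gadgets}. In each of them, join the neighbours of $u$ to $p$, and join the vertices of $T$ to $x^j$ for all $x\in S$. Call the resulting graph $G$. Distinct gadgets are anticomplete, and each gadget together with $p$ induces a copy of $H$.

In $G^*$, the root is also adjacent to the set $T$ in every gadget. So a gadget together with $p$ now induces a graph with as many vertices as $H$, but with more edges.

\paragraph{Gatekeepers}
We call $(u,T)$ a \emph{gatekeeper} for a frame if $G^*$ is $H$-free for every instance $(U,\cS,k)$ and every hitting set $Z$ of size at most $k$.

\begin{lemma}\label{lem:gate}
If $H$ has a gatekeeper for one of the three frames, then \HC{} is W[2]-hard.
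\end{lemma}
\begin{proof}
Glue the gatekeeper onto the frame to obtain $G$. If there is a hitting set of size at most $k$, then $G^*$ shows that $(G,\ell)$ is a yes-instance.

Conversely, suppose that $|F|\le\ell$ and $G/F$ is $H$-free. Fix a set $S\in\cS$ and a layer $j$. One of the $2\ell+1$ corresponding gadgets has no touched vertex. This gadget and $P$ do not induce $H$, so some vertex of the gadget has a neighbour in $P$ although it is not adjacent to $p$. Hence $x^j\in P$ for some $x\in S$, and Observation~\ref{obs:layers} applies.
\end{proof}

\section{Graphs without a dominating vertex}\label{sec:nodom}
In this section we use the clique frame and the independent frame, and $T$ always contains all non-neighbours of $u$. The root is then dominating in $G^*$. Since $H$ has no dominating vertex, every copy of $H$ in $G^*$ lies in $G^*-p$.

We need the following theorem of Gallai~\cite{Gallai}. Suppose that $H$ has at least two vertices, and that $H$ and its complement are both connected. Then the maximal proper modules of $H$ partition $V(H)$. Moreover, every \emph{transversal}, formed by choosing one vertex from each of these modules, induces the same graph $Q$. This graph is connected, has at least four vertices, and has no module $M$ with $1<|M|<|V(Q)|$.

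\begin{lemma}\label{lem:structure}
Let $H$ be a connected graph with no dominating vertex, let $u\in V(H)$, and let $T=V(H)\setminus\{u\}$. Suppose that $(u,T)$ is a gatekeeper for neither the clique frame nor the independent frame. Then $V(H)$ has a partition into non-empty sets $M_1,M_2,M_3,M_4$ such that
\begin{itemize}
\item $M_i$ is complete to $M_j$ if $|i-j|=1$, and anticomplete to $M_j$ if $|i-j|\ge 2$;
\item $M_1$ is an independent set, $M_2$ is a clique, and $|M_3|=1$.
\end{itemize}
\end{lemma}
\begin{proof}
For each of the two frames, there is an instance for which $G^*-p$ contains a copy of $H$. Every gadget is a module of $G^*-p$ and has fewer vertices than $H$. The gadgets are pairwise anticomplete and $H$ is connected, so the copy contains a vertex of $U$.

We first show that the complement of $H$ is connected. Suppose not, and consider the copy in the clique frame. Let $x$ be a vertex of the copy in $U$, and let $y$ be a non-neighbour of $x$ in the copy. Then $y$ lies in a gadget $\Gamma$, and $x$ is anticomplete to $\Gamma$. The complement of $H$ has no isolated vertex. So one of its components that avoids $x$ and $y$ contains two vertices $z,z'$ that are non-adjacent in $H$. Both are adjacent in $H$ to $x$ and $y$. They are not in $\Gamma$ because they are adjacent to $x$, and they are in no other gadget because they are adjacent to $y$. Hence they both lie in the clique $U$, a contradiction.

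We may now apply Gallai's theorem. In either frame, a gadget meets the copy of $H$ in a proper module, and so it contains at most one vertex of any transversal. It follows that the vertices of a transversal outside $U$ form an independent set. Thus the clique frame shows that $Q$ can be partitioned into a clique and an independent set, and the independent frame shows that $Q$ is bipartite. A connected graph with both properties is a star or a double star. Two leaves with a common neighbour form a module, so $Q=P_4$.

Let $M_1,M_2,M_3,M_4$ be the maximal proper modules, in their order along this path. The only partition of $P_4$ into a clique and an independent set uses the middle edge as the clique. So in the clique frame we have $M_2\cup M_3\subseteq U$, and hence $M_2$ and $M_3$ are cliques.

In the independent frame, a transversal $m_1m_2m_3m_4$ meets $U$ in $\{m_1,m_3\}$ or in $\{m_2,m_4\}$. Reversing the path if necessary, we may assume that the first alternative holds for some transversal. Replacing $m_1$ or $m_3$ by another vertex of its module shows that $M_1\cup M_3\subseteq U$. Hence $M_1$ and $M_3$ are independent sets. As $M_3$ is also a clique, it is a single vertex.
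\end{proof}

For the graphs that this lemma leaves, a more economical gluing works.

\begin{lemma}\label{lem:nodom}
Let $H$ be a connected graph with no dominating vertex. If $H$ is not a double star, then it has a gatekeeper for the clique frame or the independent frame.
\end{lemma}
\begin{proof}
We may assume that $H$ has the partition given by Lemma~\ref{lem:structure}. Let $u$ be the vertex of $M_3$, and let $T=M_1$, which is the set of its non-neighbours. Glue $(u,T)$ onto the independent frame.

In $G^*-p$, the set $M_4$ of each gadget is anticomplete to all other vertices. So any copy of $H$ lies in the graph $D$ induced by the remaining vertices of $U$ and the sets $M_1\cup M_2$ of the gadgets. The vertices of $U$ have independent neighbourhoods in $D$, so every triangle of $D$ lies inside one gadget.

Suppose that $|M_2|\ge2$. In $H$, the ends of an edge in $M_2$ have $|M_1|+1$ pairwise non-adjacent common neighbours, namely $M_1\cup\{u\}$. No edge of $D$ has this property, since $M_1\cup M_2$ has independence number $|M_1|$. So $D$ is $H$-free.

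Suppose that $|M_2|=1$. Then $D$ has no triangle. Since $H$ is not a double star, $M_4$ contains an edge, and this edge forms a triangle with $u$. So $D$ is $H$-free in this case too.
\end{proof}

\section{Graphs with a dominating vertex}\label{sec:dom}
We now use the long frame. A copy of $H$ lies in the closed neighbourhood of one of its vertices, so we can examine the vertices of $G^*$ one at a time. Note that the only frame vertices adjacent to $p$ in $G^*$ are of the form $x^0$, and that these have no neighbours in the gadgets.

\begin{lemma}\label{lem:cone}
Let $c$ be a dominating vertex of $H$, and suppose that some component $C$ of $H-c$ is not a clique. Then $H$ has a gatekeeper for the long frame.
\end{lemma}
\begin{proof}
Let $u$ and $v$ be non-adjacent vertices of $C$, and let $T=\{v\}$. For $w\in\{u,v\}$, let $C_w$ be the subgraph of $H$ induced by $(V(C)\setminus\{w\})\cup\{c\}$. It has as many vertices as $C$. It has more edges than $C$, because $c$ is dominating in $C_w$ while $w$ is not dominating in $C$. Hence $C_w$ is $C$-free.

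Suppose that $G^*$ contains a copy of $H$, and let $y$ be the vertex playing the role of $c$. Some component of the neighbourhood of $y$ contains a copy of $C$. Every frame vertex other than $p$ has an independent neighbourhood, so $y$ is the root or lies in a gadget.

If $y=p$, then every component of its neighbourhood is a single frame vertex or an induced subgraph of $C_u$. If $y$ is the vertex $v$ of a gadget, then every component of its neighbourhood is a single frame vertex or an induced subgraph of $C_v$, in which $p$ plays the role of $u$. Both cases are impossible.

So $y$ is some other vertex of a gadget. All its neighbours lie in that gadget or are equal to $p$, so the copy of $H$ consists of the gadget and $p$. These vertices span more edges than $H$ has, a contradiction.
\end{proof}

Apart from cliques, the graphs with a dominating vertex that escape Lemma~\ref{lem:cone} are windmills. One family of windmills also has a gatekeeper.

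\begin{lemma}\label{lem:pendant}
Let $H$ be obtained from $K_r$, where $r\ge4$, by adding a pendant edge. Then $H$ has a gatekeeper for the long frame.
\end{lemma}
\begin{proof}
Let $u$ be the leaf of $H$, and let $T$ consist of its neighbour and one other vertex of the clique. In $G^*$, the neighbourhood of $p$, or of any other frame vertex, induces a matching together with isolated vertices. So none of these vertices lies in a $K_4$, and the only copies of $K_r$ are the gadgets. A vertex outside a gadget has either no neighbour or two neighbours in it. Hence $G^*$ is $H$-free.
\end{proof}

\section{The remaining graphs}\label{sec:remaining}
It remains to handle windmills and double stars. Here we let the gadgets share vertices, and we have to prevent the root from exploiting this.

\subsection{Windmills without leaves}
We use a single blown-up copy of $H$ for all the sets. We also give the root most of a second copy of $H$, which is completed as soon as the root takes a shortcut. We repeatedly use the fact that a complete multipartite graph has no two anticomplete edges.

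\begin{lemma}\label{lem:windmill}
Let $H$ be a windmill in which every blade has at least two vertices. Then \HC{} is W[2]-hard.
\end{lemma}
\begin{proof}
Let $c$ be the dominating vertex, and let $m$ be the number of blades. Choose two blades $A$ and $B$, and vertices $u\in A$ and $v\in B$. Write $A'=A\setminus\{u\}$ and $B'=B\setminus\{v\}$, and let $R$ be the union of the other $m-2$ blades. Extend $H$ by adding a vertex $u'$ whose neighbourhood is $A$, and a new copy $R'$ of $H[R]$ that is complete to $u$.

We obtain $G$ from this graph and the long frame as follows.
\begin{itemize}
\item Identify $u$ with $p$.
\item Blow up each vertex $w\notin\{u,v\}$ into an independent set $[w]$ of size $2\ell+1$. For a set $Y$ of such vertices, write $[Y]=\bigcup_{w\in Y}[w]$.
\item Blow up $v$ into an independent set $V$. This is the disjoint union of sets $V_{S,j}$ of size $2\ell+1$, one for each $S\in\cS$ and each layer $j$. Join $V_{S,j}$ to $x^j$ for all $x\in S$.
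\end{itemize}

Suppose that there is a hitting set of size at most $k$. Then $p$ is complete to $V$ in $G^*$. We show that no vertex $y$ of $G^*$ has a copy of $H-c$ in its neighbourhood. Such a copy would contain $m\ge2$ pairwise anticomplete edges.

If $y$ is a frame vertex other than $p$, then its neighbourhood is independent. If $y\in[w]$ with $w\ne c$, then its neighbourhood is complete multipartite. If $y\in V$, then its neighbourhood consists of isolated frame vertices and the set $[c]\cup[B']\cup\{p\}$. In this set, $[c]$ is independent and complete to the rest, and the edges avoiding $[c]$ lie in $[B']$. So there are no two anticomplete edges.

Let $y=p$. Its neighbourhood consists of isolated frame vertices, the $m-2$ complete multipartite components of $[R']$, and the set $[A']\cup[u']\cup[c]\cup V$. This last set has no two anticomplete edges. Indeed, $[A']\cup[u']\cup[c]$ is complete multipartite, every other edge has an end in $[c]$, and the non-neighbours of such an end lie in the independent set $[u']\cup[c]$. So the neighbourhood of $p$ has at most $m-1$ pairwise anticomplete edges.

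Finally, let $y\in[c]$. Its neighbourhood consists of the $m-2$ complete multipartite components of $[R]$ and the set $D=[A']\cup\{p\}\cup V\cup[B']$. Each component of $[R]$ contains at most one blade of the supposed copy, and these blades have at most $|R|$ vertices in total. So $D$ contains at least two blades, and they have at least $|A|+|B|$ vertices in total. No blade contains an edge between $p$ and $V$, since every other vertex of $D$ is adjacent to an end of such an edge. Hence $D$ contains exactly two blades, one in $[A']\cup\{p\}$ and one in $V\cup[B']$. To have $|A|+|B|$ vertices, they must use both $p$ and a vertex of $V$. These are adjacent, a contradiction. Thus $G^*$ is $H$-free.

Conversely, suppose that $|F|\le\ell$ and $G/F$ is $H$-free. Every set $[w]$ and every set $V_{S,j}$ contains an untouched vertex. Note that $[c]\cup V$ separates $p$ from $[B']\cup[R]$ in $G$.

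We claim that $P$ avoids $[c]\cup V$. Otherwise, every vertex of $[B']$ has a neighbour in $P$. So does some untouched vertex of $V$. This is clear if $P$ meets $[c]$. If it does not, then a shortest path in $G[P]$ from $p$ to $V$ enters some $V_{S,j}$ from a frame vertex, and that vertex is complete to $V_{S,j}$. Take this untouched vertex of $V$, and an untouched vertex of $[w]$ for each $w\in A'\cup\{u'\}\cup B'\cup R'$. These vertices induce $H-c$ and are all adjacent to $P$, a contradiction.

It follows that $P$ is disjoint from and anticomplete to $[B']\cup[R]$. Fix $S$ and $j$. Take an untouched vertex $z\in V_{S,j}$, and an untouched vertex of $[w]$ for each $w\in V(H)\setminus\{u,v\}$. Together with $P$ they induce $H$, unless $z$ has a neighbour in $P$. Hence $x^j\in P$ for some $x\in S$, and Observation~\ref{obs:layers} gives a hitting set of size at most $k$.
\end{proof}

\subsection{The claw and its relatives}
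The next construction excludes a star by covering every neighbourhood with few cliques, as is done for forests in~\cite{BGJMS}. Its main feature is a pair of non-edges $f_1g_1$ and $f_2g_2$. Every vertex that offers a shortcut to the root is adjacent to both ends of one of them.

\begin{lemma}\label{lem:claw}
Let $t\ge3$. Suppose that $H$ is a windmill with $t$ blades, at least one of which is a single vertex, or that $H$ is obtained from $K_{1,t}$ by subdividing one edge once. Then \HC{} is W[2]-hard.
\end{lemma}
\begin{proof}
Start from the clique frame, so that $\ell=k$. Add a set $V=\{v_S:S\in\cS\}$ and vertices $a_1,b,c,f_1,f_2,g_1,g_2$. Make each of the following sets a clique:
\begin{gather*}
U\cup\{p,a_1\},\qquad U\cup\{p,g_1,g_2\},\\
V\cup\{c,g_1,g_2\},\qquad V\cup\{c,f_1,f_2\},\qquad \{b,c,f_1,f_2\}.
\end{gather*}
Add the edges $pc$, $f_1g_2$ and $f_2g_1$, and the edges $xv_S$ for all $x\in S$. Attach a path $a_1a_2\cdots a_{k+2}$ at $a_1$ and a leaf $b'$ at $b$. Attach $t-3$ leaves at $p$, and another $t-3$ leaves at $c$. To obtain $G$, blow up every vertex $w\notin U\cup\{p\}$ into a clique $[w]$ of size $2k+|V(H)|$.

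Suppose that there is a hitting set of size at most $k$. Merging it with $p$ makes $p$ complete to $V$, and gives $p$ no other new neighbours. Ignore for the moment the blow-ups and the leaves at $p$ and $c$. The table lists two cliques of $G^*$ that cover the neighbourhood of each vertex. Here $U$ stands for the elements that were not merged, and the unlisted vertices have degree at most two.
\[
\begin{array}{c|l|l}
\text{vertex}&\text{first clique}&\text{second clique}\\ \hline
p& U\cup\{a_1\}& V\cup\{c,g_1,g_2\}\\
x\in U& U\cup\{p,a_1\}& V\cup\{g_1,g_2\}\\
v_S& U\cup\{p,g_1,g_2\}& V\cup\{c,f_1,f_2\}\\
g_i& U\cup\{p,g_{3-i}\}& V\cup\{c,f_{3-i}\}\\
f_i& V\cup\{c,g_{3-i}\}& \{b,f_{3-i}\}\\
c& V\cup\{p,g_1,g_2\}& \{b,f_1,f_2\}\\
b& \{c,f_1,f_2\}& \{b'\}\\
a_1& U\cup\{p\}& \{a_2\}
\end{array}
\]
With the leaves restored, every neighbourhood is a union of at most $t-1$ cliques. Blowing up vertices into cliques preserves this. So $G^*$ has no induced $K_{1,t}$, and hence it is $H$-free.

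Conversely, suppose that $|F|\le k$ and $G/F$ is $H$-free. Every set $[w]$ contains at least $|V(H)|$ untouched vertices. Let $W$ be the union of the sets $[w]$ with $w\in V\cup\{c,g_1,g_2\}$.

We claim that $P$ avoids $W$. Suppose not. Every vertex of $W$ is complete to $[f_i]\cup[g_i]$ for some $i\in\{1,2\}$, so we can choose $i$ such that all untouched vertices of $[f_i]\cup[g_i]$ are adjacent to $P$. Let $r$ be the largest index for which $P$ meets $[a_r]$, with $r=0$ if there is none. Since $P$ is connected, it meets all of $[a_1],\dots,[a_r]$, and so $r\le k$. In $G/F$, the bag $P$ is complete to $[a_{r+1}]\setminus P$ and has no untouched neighbour in $[a_{r+2}]$.

Now $[f_i]$, $[g_i]$, $[a_{r+1}]$ and the blown-up leaves at $p$ are $t$ pairwise anticomplete cliques, and all their untouched vertices are adjacent to $P$. If $H$ is a windmill, this gives a copy of $H$ centred at $P$. If $H$ is a subdivided star, we take one untouched vertex from each of these cliques and one from $[a_{r+2}]$. This proves the claim.

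Since $P$ is connected and avoids $W$, it lies in the union of $U\cup\{p\}$, the sets $[a_j]$ and the blown-up leaves at $p$. Suppose that $P$ misses some $S\in\cS$. Then $P$, $[v_S]$, $[b]$ and the blown-up leaves at $c$ are $t$ pairwise anticomplete sets, and an untouched vertex of $[c]$ has a neighbour in $P$ and is complete to the others. If $H$ is a windmill, this gives a copy of $H$ in which $P$ is a blade of size one. If $H$ is a subdivided star, we complete the copy with an untouched vertex of $[b']$. Both are impossible, so $P\cap U$ is a hitting set of size at most $k$.
\end{proof}

\subsection{Double stars}
For the last family, we block the shortcuts by leaving no spare contraction.

\begin{lemma}\label{lem:double}
Let $H$ be a double star in which each centre has at least two leaves. Then \HC{} is W[2]-hard.
\end{lemma}
\begin{proof}
Let the centres $c$ and $d$ have $r$ and $s$ leaves respectively, where $2\le r\le s$. Let $u$ and $v$ be two leaves at $c$. Take disjoint copies $U_1,\dots,U_k$ of $U$, call their union $X$, and make $X\cup\{p\}$ a clique. Add copies $\Gamma_0,\dots,\Gamma_k$ of $H-u$, and write $c_i,d_i,v_i$ for the vertices $c,d,v$ of $\Gamma_i$. Join every $c_i$ to $p$. For $1\le i\le k$, join $v_i$ to all of $U_i$. In $\Gamma_0$, blow up $v_0$ into a clique $V=\{v_S:S\in\cS\}$, and join $v_S$ to all copies in $X$ of the elements of $S$. Call this graph $G$, and let $\ell=k$.

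Suppose that $\{z_1,\dots,z_k\}$ is a hitting set, where repetitions are allowed. For each $i$, merge $p$ with the copy of $z_i$ in $U_i$. Then $p$ becomes adjacent to $v_1,\dots,v_k$ and to all of $V$. Suppose that the new graph contains a copy of $H$. Each of its two centres has $r+1\ge3$ pairwise non-adjacent neighbours.

The neighbourhood of $v_i$ or $v_S$ is a union of two cliques, and the neighbourhood of $c_i$ is a union of $r$ cliques. So none of these vertices is a centre. Neither is $d_i$, since its neighbours are $c_i$ and vertices of degree one. Thus both centres lie in $X\cup\{p\}$. Every neighbour of a vertex of $X$ is equal or adjacent to $p$, so both centres lie in $X$. The leaves at a centre in $U_i$ are not adjacent to the other centre, so they lie in $V\cup\{v_i\}$. Hence each centre has a leaf in $V$. These two leaves are adjacent, a contradiction.

Conversely, suppose that $|F|\le k$ and $G/F$ is $H$-free. For $1\le i\le k$, the set $\Gamma_i\cup\{p\}$ induces $H$ in $G$. So either $\Gamma_i$ has a touched vertex or $P$ meets $U_i$. In the first case, mark one touched vertex of $\Gamma_i$. Otherwise, mark one vertex of $P\cap U_i$. If $\Gamma_0$ has a touched vertex, mark one of those as well.

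Every bag contains an unmarked vertex. For $P$, this vertex is $p$. The marked vertices in any other bag are touched and pairwise non-adjacent, so they cannot make up the whole bag. By Observation~\ref{obs:bags}, at most $k$ vertices are marked. Therefore $\Gamma_0$ has no touched vertex.

For each $S\in\cS$, the vertices of $\Gamma_0$ outside $V$ together with $v_S$ and $P$ induce $H$, unless $v_S$ has a neighbour in $P$. So $P$ contains a copy of an element of $S$. As $|P\cap X|\le k$, we obtain a hitting set of size at most $k$.
\end{proof}

\subsection{The tractable cases}
Cliques, $P_3$ and $P_4$ are treated in~\cite{CaiGuo,LMS}. The paw follows by combining the same kinds of argument, and we include a short proof for all four cases.

\begin{lemma}\label{lem:fpt}
If $H$ is a clique, $P_3$, $P_4$ or the paw, then \HC{} is fixed-parameter tractable.
\end{lemma}
\begin{proof}
The case $H=K_1$ is trivial. Let $H=K_r$ with $r\ge2$. In any solution, two vertices of each copy of $K_r$ lie in the same bag, and we may assume that the edge between them is contracted. Branching over the edges of one copy gives a search tree with at most $\binom r2^{\ell}$ leaves.

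Next, consider contraction to $P_3$-free graphs, to $P_4$-free graphs, or to complete multipartite graphs. Each of these classes consists of $P_4$-free graphs and is defined by one forbidden induced subgraph. In a yes-instance, deleting the at most $2\ell$ touched vertices leaves a $P_4$-free graph. By branching, we can find a deletion set of this size or answer no. As $P_4$-free graphs have clique-width at most two, such a set yields a clique-width expression for $G$ whose width is bounded in terms of $\ell$. The existence of a solution is expressed by a first-order sentence that depends only on $\ell$. Given the expression, it can be decided in fixed-parameter time by the theorem of Courcelle, Makowsky and Rotics~\cite{CMR}.

Finally, Olariu~\cite{Olariu} proved that a connected graph is paw-free if and only if it is triangle-free or complete multipartite. For each component of $G$, the two algorithms above find the least number of contractions that achieves one of these outcomes, provided that it is at most $\ell$. We add these numbers and compare the sum with $\ell$.
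\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The tractable cases are given by Lemma~\ref{lem:fpt}. So let $H$ be connected, and not a clique, $P_3$, $P_4$ or the paw.

Suppose that $H$ has no dominating vertex. If it is not a double star, we apply Lemmas~\ref{lem:nodom} and~\ref{lem:gate}. If it is a double star with at least two leaves at each centre, we apply Lemma~\ref{lem:double}. Any other double star except $P_4$ is obtained by subdividing one edge of $K_{1,t}$ for some $t\ge3$, and so is covered by Lemma~\ref{lem:claw}.

Suppose that $H$ has a dominating vertex $c$. If some component of $H-c$ is not a clique, we apply Lemmas~\ref{lem:cone} and~\ref{lem:gate}. Otherwise $H$ is a windmill, since it is not a clique. If every blade has at least two vertices, we apply Lemma~\ref{lem:windmill}. So assume that some blade is a single vertex. If there are at least three blades, we apply Lemma~\ref{lem:claw}. If there are two, then $H$ is $K_r$ with a pendant edge. Here $r\ge4$, because $H$ is neither $P_3$ nor the paw, and Lemmas~\ref{lem:pendant} and~\ref{lem:gate} finish the proof.
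\end{proof}

\section{Open problems}\label{sec:open}
Like Conjecture~\ref{conj}, our theorem concerns connected graphs. We use connectivity to stop a copy of $H$ from being assembled out of pieces of several gadgets, and we have not classified the remaining graphs.

\begin{problem}
For which disconnected graphs $H$ is \HC{} fixed-parameter tractable?
\end{problem}

Trying all sets of at most $\ell$ edges solves \HC{} in time $n^{O(\ell)}$. The long frame has a budget that is quadratic in $k$, so the reductions that use it do not show that this exponent is optimal.

\begin{problem}
Is there a connected graph $H$ for which \HC{} is W[2]-hard, but can be solved in time $f(\ell)n^{o(\ell)}$?
\end{problem}

One can also forbid several graphs at once. A single frame must then avoid all of them, which may be impossible even when each of them has a gatekeeper.

\begin{problem}
For which finite families $\mathcal H$ of connected graphs is contraction to $\mathcal H$-free graphs fixed-parameter tractable?
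\end{problem}

\end{document}
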